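\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Branching laws on Grassmannians]{Branching laws for unitary
representations of $GL(N,\R)$ on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the branching law, with respect to every symmetric pair, of every
irreducible unitary representation of $GL(N,\R)$ induced from a
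one-dimensional representation of a maximal parabolic subgroup. These
are the unitary principal series on the Grassmannians $Gr_k(\R^N)$ and
Stein's complementary series, with parameter $0<\mu<1$. Kobayashi,
\O rsted and Pevzner treated the unitary principal series for $k=1$.
The restrictions of Stein's series to $GL(n,\C)$ and $O(p,q)$ do not
depend on $\mu$. For $n$ even, the restriction to $Sp(n,\R)$ is constant
for $\mu\le\frac12$ and acquires exactly one new series for $\mu>\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the decomposition of degenerate unitary
representations of $G=GL(N,\R)$ under symmetric subgroups. Up to
connected components and the center, these subgroups are
\begin{alignat*}{3}
G_1&=Sp(n,\R), & G_2&=GL(n,\C) &\qquad&(N=2n),\\
G_3&=GL(p,\R)\times GL(q,\R),\qquad & G_4&=O(p,q) &&(N=p+q).
\end{alignat*}
Kobayashi, \O rsted and Pevzner \cite{KOP} solved the problem for the
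unitary principal series on the projective space, which has the least
positive Gelfand--Kirillov dimension $N-1$. The analogue for $GL(N,\C)$
is due to Clare \cite{Cl} and M\"ollers--Schwarz \cite{MS}. We allow any
maximal parabolic subgroup, and we do not require the inducing character
to be unitary.

Put $\chi_{\mu,\delta}(t)=|t|^\mu(\operatorname{sgn}t)^\delta$, and write
$\chi^{[k]}$ for the character $\chi\circ\det$ of $GL(k)$. Normalized
parabolic induction is denoted by $\times$ or $\prod$ for general linear
groups, and by $\rtimes$ for symplectic and orthogonal groups. By Vogan's
classification \cite{V1}, the irreducible unitary representations of $G$
induced from a character of a maximal parabolic subgroup are, up to a
twist by a unitary character,
\begin{alignat*}{2}
\pi^k_{i\lambda,\delta}&=\chi_{i\lambda,\delta}^{[k]}\times 1^{[N-k]}
&\qquad&(1\le k\le N/2,\ \lambda\in\R,\ \delta\in\Z/2\Z),\\
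C^n_\mu&=\chi_{\mu/2,0}^{[n]}\times\chi_{-\mu/2,0}^{[n]}
&&(N=2n,\ 0<\mu<1).
\end{alignat*}
Their Gelfand--Kirillov dimensions are $k(N-k)$ and $n^2$. The second
family is \emph{Stein's complementary series}.

The answer involves two known objects, recalled in Sections
\ref{sec:pl} and \ref{sec:opq}. The first is the Plancherel decomposition
\[
L^2(X_{n,r})\simeq\int^\oplus\Pi\,dm_{n,r}(\Pi),\qquad
X_{n,r}=Sp(n,\R)/(Sp(r,\R)\times Sp(n-r,\R)).
\]
The second is the discrete part $\mathcal D_\delta(p,q,k)$ of
\begin{equation}\label{eq:Oorb}
\bigoplus_{a+b=k}L^2\bigl(O(p,q)/(O(a,b)\times O(p-a,q-b)),\
{\det}^\delta\boxtimes1\bigr).
\end{equation}
We also put $\xi_{\nu,m}(z)=|z|^{i\nu}(z/|z|)^m$ for $z\in\C^\times$, and
$\mathfrak c_t=\{\nu\in\R^t:\nu_1>\dots>\nu_t>0\}$. Finally, $D_{l,\nu}$
is the discrete series of $GL(2,\R)/\R_{>0}$ of lowest weight $l$,
twisted by $|\det|^{i\nu}$.

\begin{thm}\label{thm:A}
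Let $\pi=\pi^k_{i\lambda,\delta}$ and $\chi=\chi_{i\lambda,\delta}$.
\begin{enumerate}
\item[1)] $GL(2n,\R)\downarrow Sp(n,\R)$:
\[
\pi|_{G_1}\simeq\begin{cases}
\int^\oplus\Pi\,dm_{n,r}(\Pi)&(k=2r),\\[2pt]
\int^\oplus\chi\rtimes\Pi\,dm_{n-1,r}(\Pi)&(k=2r+1).
\end{cases}
\]
For almost every $\Pi$, the representation $\chi\rtimes\Pi$ is
irreducible if $\lambda\ne0$ or $(k,\delta)=(n,0)$. Otherwise it is the
sum of exactly two irreducible representations.
\item[2)] $GL(2n,\R)\downarrow GL(n,\C)$:
\[
\pi|_{G_2}\simeq\bigoplus_{t,l,m}\int_{\mathfrak c_t}^\oplus
\prod_{i=1}^t(\xi_{\lambda+\nu_i,l_i}\times\xi_{\lambda-\nu_i,l_i})
\times\prod_{i=1}^{k-2t}\xi_{\lambda,m_i}\times1^{[n-k]}\,d\nu,
\]
where $0\le 2t\le k$, $l\in\Z^t$, and $m_1>\dots>m_{k-2t}$ lie in
$2\Z+\delta$.
\item[3)] $GL(p+q,\R)\downarrow GL(p,\R)\times GL(q,\R)$, $p\le q$:
\[
\pi|_{G_3}\simeq\int^\oplus(\sigma\times1^{[p-l]})\boxtimes
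(\chi^{[k-l]}\times\sigma^\vee\chi^{[l]}\times1^{[q-k]})\,d\sigma,
\]
where $l=\min(k,p)$ and $d\sigma$ is the Plancherel measure of $GL(l,\R)$.
\item[4)] $GL(p+q,\R)\downarrow O(p,q)$:
\begin{multline*}
\pi|_{G_4}\simeq\bigoplus_{s,t,l}2^s
\int_{\mathfrak c_s\times\mathfrak c_t}^\oplus
\prod_{a=1}^s\chi_{i\nu_a,\delta}\times\prod_{b=1}^tD_{l_b,\nu'_b}\\
\rtimes\mathcal D_\delta(p-j,q-j,k-j)\,d\nu\,d\nu',
\end{multline*}
where $j=s+2t\le\min(k,p,q)$ and $l\in(2\mathbb N_+)^t$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
Let $0<\mu<1$.
\begin{enumerate}
\item[1)] If $n=2r+1$, then
\[
C^n_\mu|_{G_1}\simeq\int^\oplus\chi_{\mu,0}\rtimes\Pi\,dm_{n-1,r}(\Pi).
\]
If $n=2r$, then $C^n_\mu|_{G_1}\simeq L^2(X_{n,r})$ for $\mu\le\frac12$,
whereas for $\mu>\frac12$
\[
C^n_\mu|_{G_1}\simeq L^2(X_{n,r})\oplus
\int^\oplus\chi^{[2]}_{\mu-\frac12,0}\rtimes\Pi\,dm_{n-2,r-1}(\Pi).
\]
\item[2)] $C^n_\mu|_{G_2}\simeq\pi^n_{0,0}|_{G_2}$.
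\item[3)] For $p\le q$, with the Plancherel measure $d\sigma$ of $GL(p,\R)$,
\[
C^n_\mu|_{G_3}\simeq\int^\oplus
\sigma\boxtimes(\sigma^\vee\times C^{n-p}_\mu)\,d\sigma.
\]
\item[4)] $C^n_\mu|_{G_4}\simeq\pi^n_{0,0}|_{G_4}$.
\end{enumerate}
The induced representations in 1) are unitarizable for almost every
$\Pi$, and stand for their unitary completions.
\end{thm}

Apart from the splitting in Theorem \ref{thm:A} 1), all integrands are
irreducible almost everywhere, once $\mathcal D_\delta$ is written as a
sum of discrete series. For $k=1$, Theorem \ref{thm:A} is
\cite[Theorem 1.1]{KOP}.

The case of even $k$ in Theorem \ref{thm:A} 1), and parts 2)--4), follow
by the open orbit method of \cite{KOP} from known Plancherel formulas.
The open embeddings of symmetric spaces into Grassmannians that occur
there were listed by Neretin \cite{N1}. New arguments are needed for odd
$k$ at $\lambda=0$, and for Theorem \ref{thm:B}, where the Hilbert space
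is not a space of $L^2$-sections. The restriction problem for
representations of Stein type was raised by Neretin \cite{N2}.
Harris \cite{Ha} showed that the tempered spectrum of
$C^n_\mu|_{SO(n,n)}$ is asymptotically dense, and Ditlevsen--Frahm
\cite{DF} decomposed $C^n_\mu|_{GL(2n-1,\R)}$, which corresponds to
$p=1$ in Theorem \ref{thm:B} 3).

Our tools are a comparison of unitary structures (Section
\ref{sec:comp}), a Hardy inequality for the Pfaffian (Sections
\ref{sec:hardy} and \ref{sec:stein}), and the dual pair
$Sp(n,\R)\times O(k,k)$ (Section \ref{sec:four}). We determine measure
classes and multiplicities, not Plancherel densities. Speh
representations, which are proper subquotients of these induced
representations, are not covered.

\medskip
\textbf{Notation:} $\mathbb N_+=\{1,2,\dots\}$,
$\langle\eta\rangle=(1+|\eta|^2)^{1/2}$, and $Z(\mathfrak h)$ is the
center of the enveloping algebra $U(\mathfrak h)$.

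\section{Geometric models and Plancherel formulas}\label{sec:pl}

Let $Y=Gr_k(\R^N)$. Let $V_{\mu,\delta}$ be the space of smooth
functions on the $N\times k$ matrices of rank $k$ such that
\[
f(xa)=\chi_{\mu,\delta}(\det a)^{-1}|\det a|^{-N/2}f(x)
\qquad(a\in GL(k,\R)).
\]
The action $|\det g|^{-k/2}f(g^{-1}x)$ realizes
$\chi_{\mu,\delta}^{[k]}\times1^{[N-k]}$. Restriction to orthonormal
frames gives the compact picture, with the pairing
$\langle\ ,\ \rangle$ of $L^2(Y)$. For $N=2n$, $k=n$ and real $\mu$, we
put $V_\mu=V_{\mu,0}\otimes|\det|^{-\mu/2}$. The pairing between $V_\mu$
and $V_{-\mu}$ is invariant. The graphs of the matrices $Z\in M(n,\R)$
form the \emph{open cell} of $Y$.

\begin{fact}[\cite{St,V1,Sa,OP}]\label{f:stein}
For $0<\mu<1$ there is an intertwining bijection $\cA:V_{-\mu}\to V_\mu$
such that $C^n_\mu$ is the completion $\cH_\mu$ of $V_{-\mu}$ for the
inner product $(f,f')=\langle\cA f,f'\rangle$.
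\begin{enumerate}
\item[1)] If $f$ has compact support in the open cell, then, with $c>0$,
\[
(f,f)=c\int|\hat f(\xi)|^2|\det\xi|^\mu\,d\xi.
\]
\item[2)] On the $O(2n)$-type $\nu_1\ge\dots\ge\nu_n\ge0$, the operator
$\cA$ is the scalar
\[
\prod_{j=1}^n\frac{\Gamma(\frac12(\nu_j+n-j+1+\mu))}
{\Gamma(\frac12(\nu_j+n-j+1-\mu))}\asymp\prod_{j=1}^n(1+\nu_j)^\mu.
\]
In particular $\cH_\mu\subset L^2(Y)$ in the compact picture.
\end{enumerate}
\end{fact}

Next let $H/S$ be a reductive symmetric space with involution $\sigma$.
Let $\theta$ be a commuting Cartan involution, with
$\mathfrak h=\mathfrak k+\mathfrak p$. For a $\sigma\theta$-stable
parabolic subgroup $Q=M_QA_QN_Q$, with $A_Q$ its $\sigma$-split
component, let $X_Q$ be the quotient by $A_QN_Q$ of the union of the open
$Q$-orbits. We write $L^2_d$ for the discrete part of $L^2$.

\begin{fact}[\cite{De,BS}]\label{f:pl}
We have
\[
L^2(H/S)\simeq\bigoplus_Q\int^\oplus
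\operatorname{Ind}_Q^H(L^2_d(X_Q)\otimes e^{i\nu})\,d\nu,
\]
where $Q$ runs over association classes and $\nu$ over
$\mathfrak a_Q^*$ modulo its Weyl group. Each irreducible summand of
$L^2_d(X_Q)$ induces irreducibly for almost every $\nu$, and only
finitely many terms share an infinitesimal character. The same holds for
line bundles defined by characters of $S/S_0$.
\end{fact}

\begin{fact}[{\cite{FJ,OM,V2}; see \cite[\S2]{MR}}]\label{f:ds}
Let $H$ be semisimple, and let $H$ and $S$ be connected. Then
$L^2_d(H/S)\neq0$ if and only if there is a Cartan subspace
$\mathfrak t\subset\mathfrak k$. In that case $L^2_d(H/S)$ is a sum of
modules $A_{\mathfrak q}(\lambda)$, indexed by certain regular
$\lambda\in i\mathfrak t^*$ modulo the Weyl group of
$\Sigma(\mathfrak k,\mathfrak t)$. Each is irreducible or zero. It is
cohomologically induced from a unitary character of
$L=Z_H(\mathfrak t)$, and has infinitesimal character
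$\lambda+\rho_{\mathfrak l}$.
\end{fact}

Suppose $\mathfrak t\neq0$ and each root of $\mathfrak t$ occurs at least
as often in $\mathfrak p$ as in $\mathfrak k$. Then
$\lambda+\rho(\mathfrak u\cap\mathfrak p)-\rho(\mathfrak u\cap\mathfrak k)$
pairs positively with $\lambda$. By Blattner's formula,
$A_{\mathfrak q}(\lambda)$ then has no $K$-fixed vector.

We apply these facts to $X_{n,r}$ with $2r\le n$, and to
\[
X^\sharp=SO_0(k,k)/GL^+(k,\R)\quad(k=2r+1),\qquad
E^1=SL^\pm(2r,\R)/Sp(r,\R).
\]
In all three cases $Q$ stabilizes a flag, isotropic in the first two,
with steps of even size. A step of size $2d$ contributes the space
$GL(2d,\R)/Sp(d,\R)$, which has discrete series modulo the center only
for $d\le2$. We call these representations \emph{blocks}. For $d=1$ they
are the characters $\chi^{[2]}_{i\nu,\epsilon}$. For $d=2$ they come from
the hyperboloid $SO_0(3,3)/SO_0(3,2)$, have infinitesimal character
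$(i\nu\pm\frac m2\pm\frac12)$ with $m\in\mathbb N_+$, and have no
$K$-fixed vector.

\begin{lem}\label{l:three}
\begin{enumerate}
\item[1)] The measure $m_{n,r}$ is carried by the representations
$\beta_1\times\dots\times\beta_l\rtimes\Pi_0$, with Lebesgue measure in
the continuous parameters. Here the $\beta_i$ are blocks of total size
$2j$, and $\Pi_0$ is a discrete series of $X_{n-2j,r-j}$. The
infinitesimal character of $\Pi_0$ has integer entries.
\item[2)] Every joint eigenspace of $Z(\mathfrak h)$ in $L^2(X_{n,r})$
or $L^2(X^\sharp)$ is irreducible or zero.
\item[3)] The $K$-spherical part of $L^2(X^\sharp)$ has infinitesimal
characters
\[
(i\nu_1\pm\tfrac12,\dots,i\nu_r\pm\tfrac12,0),\qquad\nu\in\R^r.
\]
\item[4)] Almost every infinitesimal character in $L^2(E^1)$ is
$(\lambda_j\pm\frac12)_{j\le r}$, with distinct $\lambda_j$ and
$\Re\lambda_j\in\frac12\Z$.
\end{enumerate}
\end{lem}

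\begin{proof}
For $X_{n,r}$ we have $L=U(1,1)^r\times Sp(n-2r,\R)$, so a discrete
series has infinitesimal character
$(\lambda_j\pm\frac12,n-2r,\dots,1)\in\Z^n$. For $X^\sharp$ it is
$(\lambda_j\pm\frac12,0)$. In both cases it determines $\lambda$ up to
signed permutations, and all of these lie in the Weyl group of
$\Sigma(\mathfrak k,\mathfrak t)$. This proves 2). For $X^\sharp$, the
roots $\pm e_i\pm e_j$ and $\pm e_i$ occur twice in each of
$\mathfrak k$ and $\mathfrak p$, and $\pm2e_i$ occurs only in
$\mathfrak p$. So only the most continuous series has $K$-fixed vectors,
which gives 3). Parts 1) and 4) are read off from Fact \ref{f:pl}.
\end{proof}

\begin{fact}\label{f:irr}
\begin{enumerate}
\item[1)] {\rm(\cite{V1,Ba})} For general linear groups over $\R$ or
$\C$, parabolic induction takes irreducible unitary representations to
irreducible ones.
\item[2)] {\rm(\cite{SV}; see also \cite{GI,Re})} Let $Q=LU$ be a
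parabolic subgroup of $Sp(n,\R)$, and $\tau$ an irreducible
representation of $L$ with infinitesimal character $\Lambda$. If
$\langle\Lambda,\alpha^\vee\rangle\notin\Z$ for all roots $\alpha$ in
$\mathfrak u$, then $\operatorname{Ind}_Q\tau$ is irreducible.
\end{enumerate}
\end{fact}

\section{Comparison of unitary structures}\label{sec:comp}

The use of Friedrichs extensions to restrict complementary series is
taken from He \cite{He}.

\begin{lem}\label{l:fried}
Let $\mathcal L$ be a unitary representation of a reductive group $H$,
and $\mathcal D$ a dense invariant subspace. Let
$\cA:\mathcal D\to\mathcal L$ be positive and equivariant, with
Friedrichs extension $\tilde\cA$.
\begin{enumerate}
\item[1)] The completion of $\mathcal D$ for $(\cA f,f)$ is unitarily
equivalent to $(\ker\tilde\cA)^\perp$. This is $\mathcal L$ if $\cA$ has
dense range.
\item[2)] If $\mathcal L$ has finite multiplicities, then $\tilde\cA$ is
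the closure of $\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
The extension is canonical, hence equivariant, and $\mathcal D$ is a core
for $\tilde\cA^{1/2}$. So $\tilde\cA^{1/2}$ gives the equivalence in 1).
In 2) the commutant of $H$ is a finite von Neumann algebra. By the
theorem of Murray and von Neumann, a closed densely defined operator
affiliated with such an algebra has no proper closed affiliated extension.
\end{proof}

The next lemma applies when the answer is not unitarily induced. Let
$H$ be $G_1$ or $G_3$, let $Q=LU$ be parabolic, and let $\zeta$ be a
positive character of $L$. Let $\tau=\int^\oplus\tau_y\,dy$ be a unitary
representation of $L$, where the $\tau_y$ are irreducible and only
finitely many share an infinitesimal character. In the compact picture,
the spaces
\[
E^\pm=\operatorname{Ind}_Q^H(\zeta^{\pm1}\otimes\tau)=\int^\oplus E^\pm_y\,dy
\]
have an invariant sesquilinear pairing $\langle\ ,\ \rangle$. Assume that
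the infinitesimal characters of the $E^+_y$ are \emph{Hermitian}, that
is, real on the symmetric elements of $Z(\mathfrak h)$.

\begin{lem}\label{l:pair}
Let $\cH$ be a unitary representation of $H$. Let
$\mathcal S^\pm\subset\cH\oplus E^\pm$ be invariant subspaces, each
projecting densely to both summands, such that
\begin{equation}\label{eq:pair}
(u,v)=\langle\varphi,\psi\rangle\qquad
\text{for }(u,\varphi)\in\mathcal S^+,\ (v,\psi)\in\mathcal S^-.
\end{equation}
Then almost every $E^+_y$ is unitarizable, and $\cH$ is the direct
integral of the unitary completions with respect to $dy$.
\end{lem}

\begin{proof}
We may take $\mathcal S^\pm$ closed. Symmetric generators of
$Z(\mathfrak h)$ identify the Hermitian characters $\Lambda$ with a
Euclidean space. Disintegrate over it:
\[
\cH=\int^\oplus\cH_\Lambda\,d\nu(\Lambda),\qquad
E^\pm=\int^\oplus E^\pm_\Lambda\,w(\Lambda)\,d\nu(\Lambda).
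\]
Here $w\ge0$, zero fibers are allowed, and $E^\pm_\Lambda$ has finite
length.

Fix a $K$-type $\gamma$. Let $\Sigma$ be the union of the spectral
supports of $\cH(\gamma)$ and $E^+(\gamma)$. Let $\Omega$ and $\Omega_K$
be the Casimir elements. The heat kernel of the elliptic element
$\Omega-2\Omega_K$ and all its derivatives decay faster than any
exponential \cite{Ro}. So for $z\in Z(\mathfrak h)$ and $t>0$,
multiplication by
\[
m_{z,t}(\Lambda)=\Lambda(z)e^{t\Lambda(\Omega)}
\]
is a bounded convolution operator on $\cH(\gamma)\oplus E^+(\gamma)$, and
it preserves $\mathcal S^+(\gamma)$. Since $m_{z,t}$ is bounded on
$\Sigma$ for every $z$, it vanishes at infinity there. By the
Stone--Weierstrass theorem these functions span a dense subalgebra of
$C_0(\Sigma)$. Hence \eqref{eq:pair} gives, for $K$-finite vectors,
\begin{equation}\label{eq:fiber}
(u_\Lambda,v_\Lambda)=w(\Lambda)\langle\varphi_\Lambda,\psi_\Lambda\rangle
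\qquad\text{for almost every }\Lambda.
\end{equation}

Choose dense $(\mathfrak h,K)$-submodules of $\mathcal S^\pm$ of
countable dimension, consisting of smooth vectors. For almost every
$\Lambda$, the four evaluation maps on them are equivariant with dense
image, and \eqref{eq:fiber} holds identically. If $w(\Lambda)=0$, then
$\cH_\Lambda=0$. Otherwise \eqref{eq:fiber} shows that $u_\Lambda=0$ if
and only if $\varphi_\Lambda=0$. So $\varphi_\Lambda\mapsto u_\Lambda$
embeds the Harish-Chandra module of $E^+_\Lambda$ densely in
$\cH_\Lambda$.
\end{proof}

\section{A Hardy inequality for the Pfaffian}\label{sec:hardy}

Let $n=2r$, and let $E$ be the space of real skew-symmetric $n\times n$
matrices $A$, with its action of $GL(n,\R)$. Put $E^\times=\{\Pf\neq0\}$.
Then $E^1=\{|\Pf|=1\}$. Let $\Gamma=\{\operatorname{rank}A=n-2\}$ be the
smooth part of the cone $\Pf=0$. We define $\mathcal W^\mu$ by the squared
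norm $\int|\hat g(\alpha)|^2\det(1+\alpha)^\mu\,d\alpha$. Since
\begin{equation}\label{eq:sub}
\det(1+\alpha)=\sum_{|I|\text{ even}}\Pf(\alpha_I)^2,
\end{equation}
$\mathcal W^\mu$ is contained in the Sobolev space $H^\mu(E)$. For
$\mu>\frac12$ its elements therefore have a trace
$g|_\Gamma\in L^2_{\rm loc}(\Gamma)$.

\begin{fact}[Capelli identity, \cite{HU,KS}]\label{f:cap}
The operator $\mathsf C=\Pf(A)\Pf(\partial)$ is the action of an element
of $Z(\mathfrak{gl}_n)$. On polynomials of type
$(m_1,m_1,\dots,m_r,m_r)$ it is the scalar $\prod_j(m_j+2r-2j)$.
\end{fact}

\begin{lem}\label{l:level}
For $F\in C_c(E)$, the function $c\mapsto\int F\,\delta(\Pf-c)$ is
bounded, and it tends to $\int_\Gamma F\,\delta(\Pf)$ as $c\to0$.
\end{lem}

\begin{proof}
Write $\Pf A=\langle a,\ell(A')\rangle$, where $a$ is the first row and
$A'$ the complementary block. Let $A$ have standard Gaussian entries.
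Rotating $a$ onto an axis and iterating, we see that $|\Pf A|$ is a
product of independent chi variables with $n-1,n-3,\dots,1$ degrees of
freedom. So $\Pf A$ has bounded density. By monotone convergence, the
limit of this density at $0$ is a positive multiple of the mean of
$1/|\ell|$. Thus $1/|\ell|$ is locally integrable. Now integrate $F$ over
the hyperplane $\langle a,\ell\rangle=c$, and use dominated convergence
in $A'$.
\end{proof}

\begin{prop}\label{p:hardy}
Let $\frac12<\mu<1$. Let $g$ be a compactly supported function on $E$,
with values in a separable Hilbert space, such that
$U(\mathfrak{gl}_n)g\subset\mathcal W^\mu$. If $g|_\Gamma=0$, then
$|\Pf|^{-\mu}g\in L^2(E)$.
\end{prop}

\begin{proof}
We omit the Hilbert space of values from the notation. All functions $g$
are supported in a fixed large ball. The symbol $\|g\|_*$ stands for a
finite sum of norms $\|Dg\|_{\mathcal W^\mu}$ with
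$D\in U(\mathfrak{gl}_n)$, which may change from line to line. The
hypothesis $g|_\Gamma=0$ is used only in Step 3.

\emph{Step 1. The distribution $|\Pf|^{-\mu}\mathsf Cg$ on $E^\times$ is
a smooth vector of $L^2(E)$, and each of its Sobolev norms is at most
$\|g\|_*$.}

Here the Sobolev norms $\|\cdot\|_{(d)}$ refer to the action of
$GL(n,\R)$. For $\varphi\in C_c^\infty(E^\times)$ put
\[
T_z\varphi=|\Pf(\alpha)|^z\,(|\Pf|^z\varphi)^\wedge(\alpha).
\]
For $\Re z=0$, its $L^2$-norm is $\|\varphi\|$. For $\Re z=1$, its norm
is a constant times $\||\Pf|^{-z}\mathsf C|\Pf|^z\varphi\|$. By Fact
\ref{f:cap} this is $O((1+|z|)^d\|\varphi\|_{(d)})$ for a fixed $d$. The
three lines theorem gives $\|T_{1-\mu}\varphi\|\lesssim\|\varphi\|_{(d)}$.
By Parseval's formula and \eqref{eq:sub},
\[
\bigl|\langle|\Pf|^{1-\mu}\Pf(\partial)g,\varphi\rangle\bigr|
\lesssim\|g\|_{\mathcal W^\mu}\|T_{1-\mu}\varphi\|
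\lesssim\|g\|_{\mathcal W^\mu}\|\varphi\|_{(d)}.
\]
So $|\Pf|^{-\mu}\mathsf Cg$ is a distribution vector of order $d$. The
same is true of all its derivatives, because $\mathfrak{gl}_n$ commutes
with $|\Pf|^{-\mu}\mathsf C$ up to scalar shifts. Elliptic regularity on
the group \cite{Ro} proves the claim.

\emph{Step 2. The radial equation.}
For $c>0$ and $A\in E^1$ put $\tilde g(c)(A)=c^{r-1}g(c^{1/r}A)$. With a
suitable invariant measure on $E^1$,
\[
\|\tilde g(c)\|^2_{L^2(E^1)}=\int|g|^2\,\delta(|\Pf|-c).
\]
Our goal is thus $\tilde g\in c^\mu L^2(dc)$. Put $\vartheta=c\,d/dc$, and
disintegrate $L^2(E^1)$ under $Z(\mathfrak{sl}_n)$. By Fact \ref{f:cap},
$\mathsf C$ becomes a polynomial $p(\vartheta)$ with coefficients in
$Z(\mathfrak{sl}_n)$. The eigenvalues in that fact determine it, by
Zariski density, on every infinitesimal character
$(-\lambda_j\pm\frac12)_{j\le r}$:
\[
p(\vartheta)=\prod_{j=1}^r(\vartheta-\lambda_j).
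\]
By Lemma \ref{l:three} 4), the $\lambda_j$ are distinct and
$\Re\lambda_j\in\frac12\Z$ in almost every fiber.

On $c^\mu L^2(dc)$, the spectrum of $\vartheta$ is the line with real
part $s=\mu-\frac12\in(0,\frac12)$. Hence $p(\vartheta)$ has a bounded
inverse there. By Step 1, $h=p(\vartheta)^{-1}\widetilde{\mathsf Cg}$ is a
smooth vector of $c^\mu L^2(dc;L^2(E^1))$. By the Sobolev inequality in
$\log c$, every derivative of $h$ has norm at most $c^s\|g\|_*$ at the
point $c$.

In almost every fiber $p(\vartheta)(\tilde g-h)=0$, so
\begin{equation}\label{eq:ode}
\tilde g(c)=h(c)+\sum_jc^{\lambda_j}R_j.
\end{equation}
Both $\tilde g$ and $h$ are square integrable near $0$, so $R_j=0$ if
$\Re\lambda_j\le-\frac12$. For large $c$ we have $\tilde g=0$, so $R_j=0$
if $\Re\lambda_j\ge\frac12$. Only imaginary $\lambda_j$ remain.

The discriminant $D=\prod_{i\ne j}(\lambda_i-\lambda_j)$ of $p$ comes
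from $Z(\mathfrak{sl}_n)$. Apply $\prod_{i\ne j}(\vartheta-\lambda_i)$ to
\eqref{eq:ode} at a fixed large $c$. Since the roots of $p$ are bounded
in terms of its coefficients, we get $\|DR_j\|_{L^2(E^1)}\le\|g\|_*$.
Consequently
\begin{equation}\label{eq:unif}
\sup_{0<c\le1}\|\widetilde{Dg}(c)\|\le\|g\|_*.
\end{equation}

\emph{Step 3. Vanishing of the $R_j$.}
Let $g_\epsilon=g*\rho_\epsilon$ be a mollification. For a linear vector
field $\mathsf X$ we have
$\mathsf Xg_\epsilon=(\mathsf Xg)*\rho_\epsilon+g*\rho'_\epsilon$, where
$\rho'=\operatorname{div}(\rho\mathsf X)$ has integral zero. Iterating,
we get $\|g_\epsilon-g\|_*\to0$. By Lemma \ref{l:level} and
\eqref{eq:unif}, the traces $Dg_\epsilon|_\Gamma$ are Cauchy in
$L^2(\Gamma,\delta(\Pf))$. As $D$ is tangent to $\Gamma$ and
$g|_\Gamma=0$, they tend to $0$ as distributions, and hence in norm.
Therefore
\[
\limsup_{c\to0}\|\widetilde{Dg}(c)\|\le
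\|g-g_\epsilon\|_*+\sqrt2\,\|Dg_\epsilon|_\Gamma\|\longrightarrow0
\qquad(\epsilon\to0).
\]
Thus $\|\sum_jc^{\lambda_j}DR_j\|\to0$ as $c\to0$. In each fiber, the
mean of $\|\sum_jc^{\lambda_j}DR_j\|^2$ over $-T\le\log c\le0$ tends to
$\sum_j\|DR_j\|^2$ as $T\to\infty$. Fatou's lemma gives $DR_j=0$, so
$R_j=0$ almost everywhere. Hence $\tilde g=h\in c^\mu L^2(dc)$.
\end{proof}

\section{Stein's Hilbert space near the Pfaffian hypersurface}
\label{sec:stein}

Let $J$ be the matrix of the symplectic form. For a frame $x$ of even
size we write $\Pf(x)=\Pf({}^txJx)$. In this section $k=n=2r$.

Take the open cell attached to a pair of Lagrangian subspaces. Its
$G_1$-translates cover $Y$, since every $n$-plane has a Lagrangian
complement. Write $Z=B+A$ and $\xi=\eta+\alpha$, with $B,\eta$ symmetric
and $A,\alpha$ skew-symmetric. The open $G_1$-orbit $X=X_{n,r}$ meets the
cell in $\{A\in E^\times\}$. The orbit $\mathcal O$ of the subspaces with
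two-dimensional radical meets it in $\{A\in\Gamma\}$.

\begin{lem}\label{l:local}
\begin{enumerate}
\item[1)] Multiplication by $\phi\in C^\infty(Y)$ is bounded on
$\cH_\mu$, with a bound given by a $C^m$-norm of $\phi$.
\item[2)] For $v\in\cH_\mu$ supported in a fixed compact subset of the cell,
\[
\int|\hat v|^2\langle\eta\rangle^{-n}\det(1+\alpha)^\mu\,d\xi
\lesssim\|v\|^2\lesssim
\int|\hat v|^2\langle\eta\rangle^{n}\det(1+\alpha)^\mu\,d\xi.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1) A function $\phi$ of $O(2n)$-type $\nu'$ changes each $\nu_j$ by at
most $\nu'_1$. By Fact \ref{f:stein} 2), its operator norm is
$O((1+\nu'_1)^{2n}\|\phi\|_\infty)$. Now sum over $\nu'$.

2) By 1) we may assume that $v$ is smooth. Since
$\|(1+\alpha)^{-1}\|\le1$, we have
$|\det(\eta+\alpha)|\lesssim\langle\eta\rangle^n\det(1+\alpha)$. This
gives the upper bound. For the lower bound we average over frequency
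shifts, as in H\"ormander's theory of constant coefficient operators. By
1), $\|e^{i\langle\zeta,Z\rangle}v\|\lesssim\|v\|$ for $|\zeta|\le1$. Hence
\[
\int|\hat v(\xi)|^2\int_{|\zeta|\le1}|\det(\xi+\zeta)|^\mu\,d\zeta\,d\xi
\lesssim\|v\|^2.
\]
Polynomials $q$ of degree at most $n$ satisfy
$|q(\zeta_0)|^\mu\lesssim\langle\zeta_0\rangle^n\int_{|\zeta|\le1}|q|^\mu$.
Apply this to $q(\zeta)=\det(\xi+\zeta)$ and $\zeta_0=1-\eta$.
\end{proof}

\begin{prop}\label{p:trace}
\begin{enumerate}
\item[1)] If $\mu\le\frac12$, then $C_c^\infty(X)$ is dense in $\cH_\mu$.
\item[2)] If $\mu>\frac12$, then restriction to $\mathcal O$ extends to a
continuous map $\res:\cH_\mu\to\mathcal D'(\mathcal O)$. If $v$ is
$G_1$-smooth and $\res v=0$, then $|\Pf|^{-\mu}v\in L^2(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
By a partition of unity it suffices to work in the cell.

1) Let $f$ be smooth with compact support. Put
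$f_\epsilon=f\,\phi(\Pf A/\epsilon)$, where $\phi\in C_c^\infty(-1,1)$
equals $1$ on $[-\frac12,\frac12]$. By Lemma \ref{l:level}, its support
has volume $O(\epsilon)$. Each operator $\Pf(A)\Pf(\partial_I)$ is, up to
sign, an iterated commutator of $\mathsf C$ with coordinate functions. So
it lies in $\C[E]\,U(\mathfrak{gl}_n)$, and it maps $f_\epsilon$ to a
function bounded uniformly in $\epsilon$. As $f_\epsilon=f$ for
$|\Pf A|\le\epsilon/2$, we get
$\Pf(\partial_I)f_\epsilon=O(\epsilon^{-1})$. By Lemma \ref{l:local},
\eqref{eq:sub} and the Cauchy--Schwarz inequality,
\[
\|f_\epsilon\|^2\lesssim\sum_I
\|\langle\partial_B\rangle^nf_\epsilon\|_{L^2}
\|\Pf(\partial_I)f_\epsilon\|_{L^2}
\lesssim\epsilon^{1/2}\epsilon^{-1/2}=1.
\]
Since $f_\epsilon\to0$ in $L^2(Y)$, it tends to $0$ weakly in $\cH_\mu$.
So $f$ is a weak limit of the functions $f-f_\epsilon\in C_c^\infty(X)$.

2) The lower bound in Lemma \ref{l:local} controls the norm of
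$H^{-n}_B\otimes H^\mu_A$. The first claim follows from the trace theorem
in $A$.

The Lie algebra $\mathfrak g_1$ contains the translations in $B$ and the
action of $\mathfrak{gl}_n$ on $(B,A)$. So the vector fields of
$\mathfrak{gl}_n$ acting on $A$ alone are combinations of elements of
$\mathfrak g_1$ with smooth coefficients. Let $\phi$ be a cut-off function
in the cell. By Lemma \ref{l:local} 1), all derivatives of $\phi v$ by
these fields and by $\partial_B$ lie in $\cH_\mu$. By Lemma
\ref{l:local} 2), Proposition \ref{p:hardy} applies to $\phi v$, viewed as
a function of $A$ with values in $L^2(dB)$.
\end{proof}

\section{The symplectic Fourier transform}\label{sec:four}

In this section $N=2n$, $k=2r+1\le n$, $\pi=\pi^k_{0,\delta}$ and
$\chi=\chi_{0,\delta}$. For a Schwartz function $\phi$ on the
$2n\times k$ matrices put $\phi^a(x)=|\det a|^n\phi(xa)$ and
\[
\Phi\phi=\int_{GL(k,\R)}\phi^a\,\chi(\det a)\,d^\times a,\qquad
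\mathcal F\phi(x)=\int\phi(y)e^{-2\pi i\operatorname{tr}({}^txJy)}\,dy.
\]
The first integral converges at matrices of rank $k$ because $k\le n$,
and $\Phi$ maps onto $V_{0,\delta}$. Polar coordinates give, with
suitable Haar measure,
\begin{equation}\label{eq:Phi}
\langle\Phi\phi,\Phi\phi'\rangle
=\int(\phi^a,\phi')_{L^2}\,\chi(\det a)\,d^\times a.
\end{equation}
The involution $\mathcal F$ replaces $a$ by ${}^ta^{-1}$, so it preserves
\eqref{eq:Phi}. Hence $\cT\Phi\phi=\Phi\mathcal F\phi$ defines a unitary
involution $\cT$. It preserves $V_{0,\delta}$ and satisfies
\begin{equation}\label{eq:T}
\cT\pi(g)=\pi(g^\sigma)\cT,\qquad g^\sigma=J\,{}^tg^{-1}J^{-1}.
\end{equation}
For $k=1$ this is the Knapp--Stein operator of \cite{KOP}. Its
eigenspaces $\pi^\pm$ are $G_1$-invariant.

\begin{prop}\label{p:two}
Every joint eigenspace of $Z(\mathfrak g_1)$ in $\pi^+$ or in $\pi^-$ is
irreducible or zero.
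\end{prop}

\begin{proof}
We integrate matrix coefficients of the Weil representation, following
Li \cite{Li}. Fix a sign and put $\Phi^\pm=\frac12(1\pm\cT)\Phi$. Let
$\Met$ be the Weil representation of $G_1\times H'$, $H'=O(k,k)$, on
functions of $2n\times k$ matrices. Let $S\subset H'$ be generated by
$GL(k,\R)$ and the involution exchanging the two isotropic subspaces that
it stabilizes. Up to signs, $S$ acts by $\phi\mapsto\phi^a$ and by
$\mathcal F$. As $k$ is odd, $S/GL^+(k,\R)\simeq H'/H'_0$. Thus
$H'/S=X^\sharp$. After twisting $\Met$ by a character of $H'$, we may
assume that $\Phi^\pm$ is $S$-invariant.

Let $\tau$ be the representation on $L^2(X^\sharp)$. For
$f\in C_c^\infty(X^\sharp)$ put
\[
\Psi(f,\phi)=\int_{H'/S}f(h)\,\Phi^\pm(\Met(h^{-1})\phi)\,dh.
\]
This map is $H'$-invariant and $G_1$-equivariant, and its values span a
dense subspace of $\pi^\pm$. Unfolding \eqref{eq:Phi}, we get
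\[
\|\Psi(f,\phi)\|^2=c\int_{H'}(\Met(h)\phi,\phi)\,(\tau(h)f,f)\,dh.
\]

We claim that this is at most $C(\phi)\|f\|^2$. Use Cartan coordinates
$t_1\ge\dots\ge t_k\ge0$, and put $\rho_i=k-i$. The first factor is
$O(e^{-n\sum t_i})$, with a constant controlled by Schwartz seminorms of
$\phi$. This majorant is bi-invariant under the maximal compact subgroup
$K'$. So we may replace $f$ by the $K'$-average of $|f|$. By Lemma
\ref{l:three} 3) and the standard bound on spherical functions, the
second factor is then
$O(\|f\|^2e^{\sum(\frac12+\epsilon-\rho_i)t_i})$. The Haar density is
$O(e^{2\sum\rho_it_i})$. The claim follows, because
$\rho_i+\frac12-n\le-\frac12$.

By \cite{Pr}, each element of $Z(\mathfrak g_1)$ acts in $\Met$ as an
element of $Z(\mathfrak h')$, and the resulting map of infinitesimal
characters is $\Lambda'\mapsto\Lambda=(\Lambda',n-k,\dots,1)$. So the
bounded operators $\Psi(\cdot,\phi)$ intertwine the spectral projections
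of the centers. The $\Lambda$-eigenspace of $\pi^\pm$ is therefore the
closed span of the $\Psi(f,\phi)$, with $f$ a $K'$-finite vector of the
$\Lambda'$-eigenspace $\tau_{\Lambda'}$ and $\phi$ a Hermite function.
By Lemma \ref{l:three} 2), $\tau_{\Lambda'}$ is irreducible or zero. The
span is then a quotient of the full theta lift of
$\tau_{\Lambda'}^\vee$. By Howe's theorem \cite{Ho}, that lift has finite
length and at most one maximal submodule. The span is unitary, hence
semisimple, and so it is irreducible or zero.
\end{proof}

\section{Branching law for $GL(2n,\R)\downarrow Sp(n,\R)$}

By Mackey theory, the restriction of $\pi^k_{i\lambda,\delta}$ to $G_j$
is the sum of the spaces of $L^2$-sections over the open $G_j$-orbits in
$Y$. We use this in each of the remaining sections. Note that the
invariant measure on $X_{m,r}\subset Gr_{2r}(\R^{2m})$ is $|\Pf|^{-2m}$
times the $O(2m)$-invariant one.

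\begin{proof}[Proof of Theorem \ref{thm:A} 1)]
For $k=2r$ the open orbit is $X_{n,r}$, and its isotropy group has no
nontrivial character. This gives the first formula.

Let $k=2r+1$. The open orbit consists of the subspaces $W$ whose radical
is a line $\ell$. It fibers over the projective space, and
$W/\ell\subset\ell^\perp/\ell$ runs over $X_{n-1,r}$. Fix a unit vector
$e$. For a frame $x'$ in $\langle e,Je\rangle^\perp$ put
\begin{equation}\label{eq:R}
Rf(x')=f(e,x')\,|\Pf(x')|^{n+\mu},\qquad jf(h)=R(h^{-1}f)\quad(h\in G_1).
\end{equation}
Then $j$ intertwines $V_{\mu,\delta}$ with
$\chi_{\mu,\delta}\rtimes L^2(X_{n-1,r})$. For $\mu=i\lambda$ it extends
to a unitary equivalence, by induction in stages. This gives the second
formula. If $\lambda\ne0$, almost every $\chi\rtimes\Pi$ is irreducible
by Lemma \ref{l:three} 1) and Fact \ref{f:irr} 2).

Let $\lambda=0$. Write $\Pi=\beta\rtimes\Pi_0$, where $\beta$ is a product
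of blocks. Then $\chi\rtimes\Pi\simeq\beta\rtimes(\chi\rtimes\Pi_0)$. By
Fact \ref{f:irr} 2), this has the same length as $\chi\rtimes\Pi_0$ for
generic $\beta$. Removing $\beta$ does not change $n-k$. So we may assume
that $\Pi$ is a discrete series of $X_{n-1,r}$.

By Lemma \ref{l:three} 2), $U=\chi\rtimes\Pi$ is then a full joint
eigenspace of $Z(\mathfrak g_1)$ in $\pi$. By Proposition \ref{p:two},
$U=U^+\oplus U^-$, where each $U^\pm=U\cap\pi^\pm$ is irreducible or
zero. It remains to decide whether $\cT$ is a scalar on $U$.

\emph{Case $k<n$.} Let $R_\Pi\neq0$ be $R$ followed by the projection onto
$\Pi$. Let $g_t$, $t>0$, act by $t$ on $\langle e,Je\rangle$ and
trivially on its complement. Then $g_t^\sigma=g_t^{-1}$, and
\eqref{eq:R} gives $R_\Pi\pi(g_t)=t^{n-k}R_\Pi$. If $\cT$ were a scalar
$\epsilon$ on $U$, then $R_\Pi\cT=\epsilon R_\Pi$. By \eqref{eq:T},
\[
\epsilon t^{n-k}R_\Pi=R_\Pi\cT\pi(g_t)=R_\Pi\pi(g_t^{-1})\cT
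=\epsilon t^{k-n}R_\Pi,
\]
which is impossible. So $U^+$ and $U^-$ are both nonzero.

\emph{Case $k=n$, $\delta=1$.} Take $g$ with ${}^tgJg=-J$. It centralizes
$Z(\mathfrak g_1)$, so $\pi(g)$ preserves $U$. Since $g^\sigma=-g$ and
$\pi(-1)=-1$, the operator $\pi(g)$ exchanges $U^+$ and $U^-$. Again both
are nonzero.

\emph{Case $k=n$, $\delta=0$.} Now $\Phi\phi(W)$ is the Lebesgue integral
of $\phi$ over $W^n$, so $\cT f(W)=f(W^\perp)$ for the symplectic
complement $W^\perp$. Thus $\cT$ is induced from the equivariant
involution $W'\mapsto W'^\perp$ of $X_{n-1,r}$. This involution is a
scalar on the irreducible eigenspace $\Pi$. So $U$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} 1)]
The numbers $\mu$, and for $\mu>\frac12$ also $2\mu-1$, are not integers.
So Lemma \ref{l:three} 1) and Fact \ref{f:irr} 2) show that the induced
representations in the theorem are irreducible almost everywhere. Their
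infinitesimal characters are Hermitian, since the Weyl group contains all
sign changes.

Let $n=2r+1$. For $f\in V_{\pm\mu}$, the squared norm of $Rf$ is the
integral of $|f(e,x')|^2|\Pf(x')|^{2\pm2\mu}$ over orthonormal frames,
which is finite. So $j$ maps $V_{\pm\mu}$ into
$E^\pm=\chi_{\pm\mu,0}\rtimes L^2(X_{n-1,r})$. Its image is dense, as it
contains the smooth sections with compact support in the open orbit. It
also preserves the pairing, because $\mu$ cancels in the product. Lemma
\ref{l:pair} now applies to
\[
\mathcal S^+=\{(f,j\cA f):f\in V_{-\mu}\},\qquad
\mathcal S^-=\{(f,jf):f\in V_{-\mu}\}.
\]

Let $n=2r$ and $X=X_{n,r}$. The map $f\mapsto|\Pf|^{n\pm\mu}f$ turns
elements of $V_{\pm\mu}$ equivariantly into functions on $X$, whose
$L^2(X)$-norm is $\||\Pf|^{\pm\mu}f\|_{L^2(Y)}$. Thus $\cA$ becomes a
positive equivariant operator $C_c^\infty(X)\to L^2(X)$.

Its Friedrichs extension is injective. Indeed, a vector in the kernel is
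an $L^2(X)$-limit of test functions that tend to $0$ in $\cH_\mu$, and
hence in $L^2(Y)$. Let $\cH^\circ$ be the closure of $C_c^\infty(X)$ in
$\cH_\mu$. Lemma \ref{l:fried} gives
\begin{equation}\label{eq:open}
\cH^\circ\simeq L^2(X),\qquad
\cA\,C_c^\infty(X)\text{ is dense in }L^2(X).
\end{equation}
For $\mu\le\frac12$ we are done, by Proposition \ref{p:trace} 1).

Let $\mu>\frac12$, and put $\mathcal N=\cH_\mu\ominus\cH^\circ$. The orbit
$\mathcal O$ fibers over the isotropic planes, with fiber $X_{n-2,r-1}$.
Fix an isotropic plane $\langle e_1,e_2\rangle$. As in \eqref{eq:R}, the
function $f(e_1,e_2,x'')|\Pf(x'')|^{n-\mu}$ realizes $\res f$, for
$f\in V_{-\mu}$, as an element of $E^-$, where
\[
E^\pm=\chi^{[2]}_{\pm(\mu-\frac12),0}\rtimes L^2(X_{n-2,r-1}).
\]
Here we used that the $\rho$-shift is $|\det|^{n-\frac12}$, and that the
density $|\Pf(x'')|^{4-2\mu}$ is bounded. The image of $\res$ is dense in
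$E^-$.

Let $\psi\in E^+$ be smooth with compact support in $\mathcal O$. By
Proposition \ref{p:trace} 2), there is a vector $\iota\psi\in\cH_\mu$ with
$(\iota\psi,f)=\langle\psi,\res f\rangle$ for all $f$. Clearly
$\iota\psi\in\mathcal N$. We claim that these vectors are dense in
$\mathcal N$. Their orthogonal complement in $\mathcal N$ is
$G_1$-invariant. Let $v$ be a smooth vector in it. Then $\res v=0$, so
$v$ defines an element of $L^2(X)$ by Proposition \ref{p:trace} 2). For
$\varphi\in C_c^\infty(X)$ we have
\[
(\cA\varphi,v)_{L^2(X)}=(\varphi,v)_{\cH_\mu}=0.
\]
So $v=0$ by \eqref{eq:open}, and the claim follows. Finally, apply Lemma
\ref{l:pair} to $\mathcal N$, with
$\mathcal S^+=\{(\iota\psi,\psi)\}$ and
$\mathcal S^-=\{(\operatorname{pr}_{\mathcal N}f,\res f)\}$.
\end{proof}

\begin{rem}
The idea of producing complementary series by restriction to a submanifold
appears in Neretin--Olshanski \cite{NO}. For $n=2$ the orbit $\mathcal O$
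is compact, and $\mathcal N$ is a single discrete summand of that kind.
For $n\ge4$ the hypersurface $\Pf=0$ is singular. Proposition
\ref{p:hardy} is what shows that its singular strata contribute nothing.
\end{rem}

\section{Branching law for $GL(2n,\R)\downarrow GL(n,\C)$}

\begin{proof}[Proof of Theorem \ref{thm:A} 2)]
The open orbit consists of the $W$ with $W\cap iW=0$. It fibers over the
complex Grassmannian by $W\mapsto W+iW$. The character $\chi$ extends to
$\xi_{\lambda,\delta}$, so induction in stages gives
\[
\pi|_{G_2}\simeq\bigl(L^2(GL(k,\C)/GL(k,\R))\otimes
\xi_{\lambda,\delta}^{[k]}\bigr)\times1^{[n-k]}.
\]
By \cite{Har} and \cite[Theorem 1]{BP},
\[
L^2(GL(k,\C)/GL(k,\R))\simeq\bigoplus_{t,l,m}\int_{\mathfrak c_t}^\oplus
\prod_{i=1}^t(\xi_{\nu_i,l_i}\times\xi_{-\nu_i,l_i})\times
\prod_{i=1}^{k-2t}\xi_{0,m_i}\,d\nu,
\]
with $l\in\Z^t$ and even integers $m_1>\dots>m_{k-2t}$. The formula
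follows. The integrands are irreducible by Fact \ref{f:irr} 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} 2)]
Regard a frame $x$ as a complex $n\times n$ matrix. The map
$f\mapsto|\det_\C x|^{n\pm\mu}f$ turns elements of $V_{\pm\mu}$
equivariantly into functions on $GL(n,\C)/GL(n,\R)$. The squared norm is
$\int_Y|f|^2|\det_\C x|^{\pm2\mu}$, which is finite because $\mu<1$. So
both $V_\mu$ and $V_{-\mu}$ are dense subspaces of $\pi^n_{0,0}|_{G_2}$,
and their pairing is its inner product. Now apply Lemma \ref{l:fried} 1)
to $\cA:V_{-\mu}\to V_\mu$.
\end{proof}

\section{Branching law for $GL(N,\R)\downarrow GL(p,\R)\times GL(q,\R)$}

\begin{proof}[Proof of Theorem \ref{thm:A} 3)]
We have $k\le q$. A generic $W\subset\R^p\oplus\R^q$ projects onto
subspaces $U_0\subset\R^p$ and $U_2\subset\R^q$ of dimensions $l$ and $k$.
Put $U_1=W\cap\R^q$. Then $W$ is determined by these subspaces and an
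isomorphism $U_0\to U_2/U_1$. So the open orbit fibers over a flag variety
of $G_3$, with fiber $GL(l,\R)$. The inducing character is $\chi$ applied
to the product of the determinants on $U_1$ and $U_2/U_1$. Now use
$L^2(GL(l,\R))\simeq\int^\oplus\sigma\boxtimes\sigma^\vee\,d\sigma$,
induction in stages, and Fact \ref{f:irr} 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} 3)]
Here $l=p$. For $g\in GL(p,\R)$ let $x_g$ be the frame made of a fixed
basis of $U_1$ and the graph of $g$. For $f\in V_{\pm\mu}$ put
$Rf(g)=f(x_g)|\det g|^{(n\pm\mu)/2}$. Then
\[
\|Rf\|^2\lesssim\int_{GL(p,\R)}
\Bigl(\frac{|\det g|}{\det(1+{}^tgg)}\Bigr)^{n\pm\mu}d^\times g<\infty,
\]
since this matrix beta integral converges for $n\pm\mu>p-1$. As in
\eqref{eq:R}, we obtain maps from $V_{\pm\mu}$ into
\[
E^\pm=\int^\oplus\sigma\boxtimes\bigl(\chi^{[n-p]}_{\pm\mu/2,0}\times
\sigma^\vee\times\chi^{[n-p]}_{\mp\mu/2,0}\bigr)\,d\sigma.
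\]
They have dense image and preserve the pairing. The representation in
parentheses has the same composition factors as
$\sigma^\vee\times C^{n-p}_\mu$, which is irreducible and unitary. Lemma
\ref{l:pair} applies as it did for $G_1$ with $n$ odd.
\end{proof}

\section{Branching law for $GL(N,\R)\downarrow O(p,q)$}\label{sec:opq}

The open orbits consist of the nondegenerate subspaces of each signature
$(a,b)$. So $\pi^k_{i\lambda,\delta}|_{G_4}$ is \eqref{eq:Oorb}, for every
$\lambda$. By Fact \ref{f:ds}, only the signatures with $2a\le p$ and
$2b\le q$ contribute to $\mathcal D_\delta(p,q,k)$. They contribute
modules $A_{\mathfrak q}(\lambda')$ with
$L=SO(2)^k\times O(p-2a,q-2b)$; see \cite{MR}.

\begin{proof}[Proof of Theorem \ref{thm:A} 4)]
We apply Fact \ref{f:pl} to all the summands of \eqref{eq:Oorb} at once.
For even $N$, one applies it to $SO(p,q)$. The Fourier transform is built
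from the open $Q$-orbits, so it is equivariant under $O(p,q)$.

The subgroup $Q$ stabilizes an isotropic flag whose largest member $F$
has dimension $j\le\min(k,p,q)$. A generic $W$ determines the subspace
$W\cap F^\perp$ of $F^\perp/F$, which is nondegenerate of dimension $k-j$.
By orthogonal projection of $F$ to $W$, it also determines a
nondegenerate quadratic form on each step of the flag. These data
identify the union of the open $Q$-orbits, modulo $N_Q$, with a product.
One factor is the union of the spaces in \eqref{eq:Oorb} for
$(p-j,q-j,k-j)$. Each step of size $d$ gives a further factor
$\coprod_cGL(d,\R)/O(c,d-c)$, with the line bundle $\det^\delta$.

By the rank condition, this last factor has discrete series modulo the
center only for $d\le2$. For $d=1$ there are two signatures, and each
gives $\chi_{i\nu,\delta}$. For $d=2$ only the one-sheeted hyperboloid,
of signature $(1,1)$, contributes. It gives each $D_{l,\nu}$ with
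$l\in2\mathbb N_+$ once. This holds for both values of $\delta$, since
$D_{l,\nu}\otimes\operatorname{sgn}\det\simeq D_{l,\nu}$. The Weyl group
permutes the steps of equal size and changes the signs of the continuous
parameters. Taking $s$ steps of size one and $t$ steps of size two, we
get the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} 4)]
Let $\Delta(x)$ be the Gram determinant of the frame $x$ for the form of
signature $(p,q)$. The map $f\mapsto|\Delta|^{(n\pm\mu)/2}f$ turns
elements of $V_{\pm\mu}$ equivariantly into functions on the open orbits,
with squared norm $\int_Y|f|^2|\Delta|^{\pm\mu}$. The Gram matrix is a
submersion from frames to symmetric matrices, on which $|\det|^{-\mu}$ is
locally integrable for $\mu<1$. So both $V_\mu$ and $V_{-\mu}$ are dense
subspaces of $\pi^n_{0,0}|_{G_4}$, and their pairing is its inner
product. Lemma \ref{l:fried} 1) completes the proof.
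\end{proof}

\end{document}
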